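# Logarithmic Modules of Affine $\mathfrak{sl}(2)$ and of the $N=2$ Superconformal Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the category of finite length modules of affine $\mathfrak{sl}(2)$ whose composition factors are spectral flows of relaxed highest weight modules. The level is any non-critical complex number, no null vector is assumed to vanish, and both $L_0$ and $h_0$ may have Jordan blocks of any rank. Each block is the category of representations of an explicit algebra, built from matrix factorisations over a ring with at most three generators. The nilpotent part of $L_0$ is given by a closed formula.

It follows that, at a rational level, the blocks depend on the level only through its denominator and the side of the critical level on which it lies. It also follows that every logarithmic module is a subquotient of a sum of spectral flows of positive energy modules. The same algebras describe the logarithmic modules of the $N=2$ superconformal algebra, with diagonalisable charge, at every central charge other than $3$.

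## 1. Introduction

The representations met in logarithmic conformal field theory are built from standard modules, glued together so that $L_0$ acquires Jordan blocks. The standard modules do not determine the gluing. For the Virasoro algebra, Kytölä and Ridout [KR], building on work of Rohsiepe [Ro], showed that a gluing of two highest weight modules, called a staggered module, is identified by at most two numbers. They left two extensions for the future: gluings of more than two modules, and the other chiral algebras that logarithmic theories require.

Here we carry out both for affine $\mathfrak{sl}(2)$ and the $N=2$ superconformal algebra. The former governs the fractional level Wess–Zumino–Witten models [Ga, CR] and strings on $AdS_3$ [MO]. It raises two difficulties that are absent for the Virasoro algebra. First, its standard modules are relaxed: their ground states need have neither a highest nor a lowest weight. Second, its staggered modules glue standard modules twisted by different amounts of spectral flow, so no single grading is bounded below on all of them.

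Much is known for the simple quotient of the affine vertex algebra at an admissible level. Logarithmic modules were found there by Gaberdiel [Ga] and constructed by Adamović and Milas [AM, Ad]. Arakawa, Creutzig and Kawasetsu [ACK] determined the category of weight modules, and Creutzig and Lentner [CL] have related it to quantum $\mathfrak{sl}(2|1)$. These are the results closest to ours. They rely on the vanishing of the vacuum null vector, which leaves few irreducible modules and only Jordan blocks of rank two.

Without that vanishing, only parts of the picture were available. Relaxed Verma modules and their embeddings were studied in [FST, SS], and the modules with finite-dimensional $L_0$-eigenspaces in [MY]. Category $\mathcal O$ for one Borel subalgebra was described by Fiebig [F1, F2], following Soergel [So]. As far as we know, the category generated by all spectral flows has not been determined before.

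Our answer can be pictured on a line. Its integer points, the *walls*, label the spectral flows of the positive energy category. The intervals between them, the *alcoves*, label the copies of category $\mathcal O$ in which neighbouring walls overlap. We show that each wall is described by matrix factorisations of one central operator, and that the whole category is glued from the walls with no further data. We borrow Soergel's method of describing projectives as modules over a centre, Mathieu's twisted localisation [Ma], Eisenbud's matrix factorisations [Ei], and the coset equivalence of [FST, Sa].

Section 2 fixes notation and states the results that we quote. Section 3 poses the question and defines the algebras that answer it. Sections 4 and 5 treat a single alcove and a single wall. Section 6 glues the walls and applies the result to staggered modules. The results, and their limits, are collected in Section 7.

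## 2. Notation, Conventions and Background

### 2.1. Walls and Alcoves

Let $\hat{\mathfrak g}$ be affine $\mathfrak{sl}(2)$ at level $k$, with non-zero brackets
$$[h_m,e_n]=2e_{m+n},\qquad [h_m,f_n]=-2f_{m+n},$$
$$[h_m,h_n]=2mk\,\delta_{m+n,0},\qquad [e_m,f_n]=h_{m+n}+mk\,\delta_{m+n,0}.$$
We assume that $\kappa=k+2\neq0$. All modules are smooth, and $L_0$ is the Sugawara operator.

For $\ell\in\mathbb Z$, spectral flow sends the triple $(e_0,h_0,f_0)$ to $(e_\ell,h_0+\ell k,f_{-\ell})$. It sends $L_0$ to
$$L_0^{(\ell)}=L_0+\tfrac12\ell h_0+\tfrac14\ell^2k .$$
Let $\mathcal W_\ell$ be the category of finite length modules which are sums of finite-dimensional joint generalised eigenspaces of $h_0$ and $L_0$, and on which $L_0^{(\ell)}$ is bounded below. The irreducible objects of $\mathcal W_0$ are the irreducible relaxed highest weight modules. Up to a constant, $L_0^{(\ell)}$ is an affine function of $\ell$. Hence:

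> (2.1) For any module, the set of $\ell$ for which it lies in $\mathcal W_\ell$ is an interval.

We call the integers $\ell$ *walls* and the elements $a\in\mathbb Z+\frac12$ *alcoves*. Put $\mathcal O_a=\mathcal W_{a-1/2}\cap\mathcal W_{a+1/2}$. Its irreducible objects are highest weight modules for the Borel subalgebra with simple root vectors $e_{a+1/2}$ and $f_{1/2-a}$. Let $\mathcal V_a(\nu)$ be the corresponding Verma module whose generator has $h_0$-eigenvalue $\nu+2a$, and let $\mathcal L_a(\nu)$ be its irreducible quotient.

The modules $\mathcal L_a(\nu)$ are called *atypical*. The other irreducible objects of the $\mathcal W_\ell$ are called *typical*.

### 2.2. Verma Modules

Call a wall $\ell$ *reflecting* for $\nu$ if $\nu+\ell\kappa\in\mathbb Z$, and put $s_\ell(\nu)=-\nu-2\ell\kappa$. The *linkage class* $\Lambda$ of $\nu$ is its orbit under the $s_\ell$ with $\ell$ reflecting. All elements of $\Lambda$ have the same reflecting walls.

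Each alcove $a$ defines a partial order on $\Lambda$, generated by
$$\nu\prec_a s_\ell(\nu)\qquad\text{for $\ell$ reflecting and }(\nu+\ell\kappa)(\ell-a)>0 .$$
We say that larger elements are *deeper*, and we set $I_a(x)=\{y\in\Lambda: y\preceq_a x\}$.

The following facts are standard [KK, KT]. The module $\mathcal L_a(x)$ occurs in $\mathcal V_a(y)$ exactly when $y\in I_a(x)$. It then occurs once, and $\mathcal V_a(x)$ embeds in $\mathcal V_a(y)$. In the terminology of [KR], there are four types of class.

- **Point and link.** $\Lambda$ has one or two elements, and at most one wall is reflecting.
- **Chain.** $\kappa=\pm u/v$ in lowest terms, every $v$-th wall is reflecting, and each element is fixed by a reflection. The order is total, and any two elements are exchanged by exactly one reflection.
- **Braid.** $\kappa$ and the walls are as for a chain, but no element is fixed by a reflection. There are two elements of each depth, except at the end of the diagram, and elements of different depths are comparable. Let $\eta\colon\Lambda\to\{\pm1\}$ change sign under every reflection. Two elements are exchanged by a reflection exactly when their signs differ.

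An infinite class has a shallowest element if $\kappa>0$ and a deepest one if $\kappa<0$.

The orders on the two sides of a non-reflecting wall agree. At a reflecting wall, $s_\ell$ carries one to the other. The only isomorphisms between irreducible modules of neighbouring alcoves are
$$\mathcal L_{\ell-1/2}(x)\cong\mathcal L_{\ell+1/2}(s_\ell x)\qquad\text{for } x+\ell\kappa\in\mathbb Z_{>0}. \tag{2.2}$$
If $\ell$ is reflecting, then $I_{\ell-1/2}(x)$ is $s_\ell$-stable exactly when $x+\ell\kappa\le 0$.

### 2.3. The $N=2$ Algebra

Set the central charge equal to $3k/\kappa$, which covers every value except $3$. We work in the Neveu–Schwarz sector, to which the Ramond sector is isomorphic by spectral flow. We ignore parity, since on each block it can be fixed by the charge.

Consider, for either algebra, the modules on which the charge ($h_0$ or $J_0$) is diagonalisable and whose charge sectors are bounded below, with finite-dimensional generalised $L_0$-eigenspaces. Sato [Sa, Theorem 4.4], following [FST], proved the following. For each $j\in\mathbb C$, the Kazama–Suzuki construction is an equivalence from such $\hat{\mathfrak g}$-modules with charges in $2j+2\mathbb Z$ to such $N=2$ modules with charges in $2j/\kappa+\mathbb Z$.

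The construction tensors with a rank one lattice and removes one free boson. Therefore:

> (2.3) The sector of charge $2j+2n$ becomes that of charge $2j/\kappa+n$, and its graded dimension is multiplied by $q^{n^2/2-j^2/\kappa}$.

### 2.4. Projectives

A linear abelian category of finite length, with finite-dimensional morphism spaces, is the category of finite-dimensional discrete modules of a basic pseudo-compact algebra $A$ [Gb]. We write $1_p$ for the idempotent of an irreducible object $p$, and $P_p=A1_p$ for its projective cover. Serre subcategories correspond to quotients by closed ideals generated by such idempotents.

It therefore suffices to describe the category formed by the $P_p$. By a *representation* of such a category we mean a contravariant linear functor to vector spaces, of finite total dimension, which kills an open subspace of each morphism space.

In Sections 4 and 5 we construct projectives after *truncating*, that is, after fixing a lower bound for $L_0^{(\ell)}$. A low enough truncation contains the whole class $\Lambda$, unless $\Lambda$ is infinite and $\kappa<0$. In that case it retains a finite subset, which is $s_\ell$-stable if $\ell$ is reflecting. We then argue in a fixed truncation and pass to the inverse limit. The only choices in our proofs are generators of projective modules and lifts of maps out of them, so they can be made compatibly.

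## 3. Logarithmic Modules

Let $\mathcal W$ be the category of finite length $\hat{\mathfrak g}$-modules each of whose composition factors lies in some $\mathcal W_\ell$. Let $\lambda$ and $N$ be the nilpotent parts of $h_0$ and $L_0$. Both commute with $\hat{\mathfrak g}$. The *weight modules* are those with $\lambda=0$. We ask:

> **What are the modules in $\mathcal W$, what are the maps between them, and how does $L_0$ act on them?**

This section defines the algebras that answer the question. Fix a linkage class $\Lambda$.

### 3.1. Functions on a Linkage Class

Let $T=\mathbb C[[\varepsilon]]$. For $I\subseteq\Lambda$, let $\mathcal Z(I)$ be the closed subring of $\prod_{\nu\in I}T$ generated by the functions
$$\varepsilon,\qquad \varepsilon\nu,\qquad\text{and, in the braid case only,}\quad\varepsilon\eta(\nu).$$
Put $\mathcal Z=\mathcal Z(\Lambda)$, and extend functions on $I$ by zero.

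A map $\mathcal Z(I)\to\mathcal Z(I')$ is *local* if it is multiplication by an element of $\mathcal Z(I')$ that vanishes outside $I$. For finite sets, this just means that it is $\mathcal Z$-linear. The **alcove category** $\mathfrak O_a$ has objects $\mathcal Z(I_a(x))$, for $x\in\Lambda$, and local maps as morphisms.

Now let $\ell$ be a wall.

- If $\ell$ is not reflecting, put $\mathcal Z_\ell(I)=\mathcal Z(I)$ and $c_\ell=\lambda-\varepsilon$.
- If $\ell$ is reflecting, let $s_\ell$ act on functions by $(s_\ell g)(\nu,\varepsilon)=g(s_\ell\nu,-\varepsilon)$. For $s_\ell$-stable $I$, let $\mathcal Z_\ell(I)$ be the invariants in $\mathcal Z(I)$. Put $c_\ell=\lambda^2-\varepsilon^2$.

In the second case, $\varepsilon(\nu+\ell\kappa)$ and $\varepsilon\eta$ are invariant, so $\mathcal Z(I)=\mathcal Z_\ell(I)\oplus\varepsilon\mathcal Z_\ell(I)$. In both cases, therefore,
$$\mathcal Z_\ell(I)[[\lambda]]/(c_\ell)\cong\mathcal Z(I),\qquad\lambda\mapsto\varepsilon. \tag{3.1}$$

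Write $\mathcal Z_\ell=\mathcal Z_\ell(\Lambda)$. At a non-reflecting wall, *$\ell$-local* means local. At a reflecting wall, a map is *$\ell$-local* if it is $\mathcal Z_\ell$-linear and its output on each orbit $\{\nu,s_\ell\nu\}$ depends only on its input on that orbit. The second condition is automatic for finite sets.

### 3.2. Matrix Factorisations

A *vertex* is a pair $(a,x)$ with $x\in\Lambda$, taken modulo the identifications (2.2). Vertices thus label atypical irreducible modules.

To a vertex $p$ and a wall $\ell$ we attach a pair of spaces $Q_\ell(p)=(Q_-,Q_+)$. They come with maps $\alpha\colon Q_+\to Q_-$ and $\beta\colon Q_-\to Q_+$ satisfying $\alpha\beta=\beta\alpha=c_\ell$, as follows.

| Representatives of $p$ next to $\ell$ | $Q_-=Q_+$ | $\alpha$ | $\beta$ |
|---|---|---|---|
| only $(\ell-\frac12,x)$ | $\mathcal Z_\ell(I_{\ell-1/2}(x))[[\lambda]]$ | $c_\ell$ | $1$ |
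| only $(\ell+\frac12,x)$ | $\mathcal Z_\ell(I_{\ell+1/2}(x))[[\lambda]]$ | $1$ | $c_\ell$ |
| $(\ell-\frac12,x)$ and $(\ell+\frac12,s_\ell x)$ | $\mathcal Z(I_{\ell-1/2}(x))[[\lambda]]$ | $\lambda-\varepsilon$ | $\lambda+\varepsilon$ |
| none | $0$ | | |

We say that $p$ has type $-$, $+$ or $0$ at $\ell$ in the first three rows, respectively.

The **wall category** $\mathfrak W_\ell$ has the non-zero $Q_\ell(p)$ as objects. A morphism is a pair of maps that commutes with $\alpha$ and $\beta$, each map being a power series in $\lambda$ with $\ell$-local coefficients.

By (3.1), $\operatorname{coker}\alpha$ is the object of $\mathfrak O_{\ell-1/2}$ labelled by $p$, or zero if there is none. Likewise, $\operatorname{coker}\beta$ is the object of $\mathfrak O_{\ell+1/2}$ labelled by $p$. For type $0$, this last identification is made by applying $s_\ell$, so that $\lambda$ always acts on a cokernel as $\varepsilon$.

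The **block category** $\mathfrak B_\Lambda$ has the vertices as objects. A morphism $p\to q$ is a family of morphisms
$$\varphi_\ell\colon Q_\ell(p)\to Q_\ell(q)\qquad(\ell\in\mathbb Z)$$
such that $\varphi_\ell$ and $\varphi_{\ell+1}$ induce the same morphism in $\mathfrak O_{\ell+1/2}$. All morphism spaces carry the topology of coefficientwise convergence.

**Example 1.** Let $\kappa$ be irrational and $\Lambda=\{\pm n\}$, with $n$ a positive integer. Only the wall $0$ is reflecting, and evaluation at $n$ identifies $\mathcal Z_0$ with $T$. The objects of $\mathfrak W_0$ are the factorisations $(c_0,1)$, $(\lambda-\varepsilon,\lambda+\varepsilon)$ and $(1,c_0)$ on $T[[\lambda]]$. Setting $\lambda=0$ gives Gelfand's quiver for the principal block of $SL(2,\mathbb R)$.

**Example 2.** Let $k=-\frac43$, and let $\Lambda$ contain the vacuum module $\mathcal L_{-1/2}(1)$. Then $\Lambda$ is the set of odd integers and the reflecting walls are the multiples of $3$. In the alcove $-\frac12$, the depth of $\nu$ is $\frac12|\nu-1|$. This class is a braid, with $\eta(\nu)=(-1)^{(\nu-1)/2}$.

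When $\kappa>0$, Verma modules may have infinite length. The next estimate lets us return to finite length.

**Lemma 3.1.** *Let $\Lambda$ be infinite and $\kappa>0$. Fix objects $p,q$ of $\mathfrak W_\ell$ and a neighbourhood of $0$ in the morphisms $p\to q$. For all but finitely many objects $r$, every composite $p\to r\to q$ lies in this neighbourhood.*

*Proof.* The first map takes values in functions supported on a fixed finite set, whereas the set on which they are defined grows with $r$. The coefficient of $\varepsilon^j$ in an element of $\mathcal Z$ is a polynomial in $\nu$ of degree at most $j$, on each sign class. Given $n$, these coefficients therefore vanish identically for $j\le 2n$, for all but finitely many $r$.

The values are then combinations of monomials of degree greater than $2n$ in the generators $\varepsilon$, $\varepsilon(\nu+\ell\kappa)$ and $\varepsilon\eta$. Each such monomial contains $n$ factors from $\mathcal Z_\ell$ that vanish at $\varepsilon=0$. The second map is $\mathcal Z_\ell$-linear, so the composite is divisible by $\varepsilon^n$ at every point. ∎

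Hence $\mathfrak W_\ell$ defines a pseudo-compact algebra, so it is recovered from its representations. We also obtain the following.

> (3.2) Let a finitely generated module of $\mathfrak W_\ell$ be finite-dimensional and discrete at each vertex. For any finite set $F$ of vertices, it has a submodule of finite codimension that vanishes on $F$.

Indeed, we may take the submodule generated at the vertices outside a large finite set. In all other cases these statements are immediate, because a truncation has finitely many vertices.

## 4. A Single Alcove

The following is the fixed level, rank one form of Fiebig's description of category $\mathcal O$. We include a proof because we need this exact form.

**Proposition 4.1.** *The indecomposable projectives of the block $\Lambda$ of $\mathcal O_a$ form a category isomorphic to $\mathfrak O_a$. The isomorphism sends the projective cover of $\mathcal L_a(x)$ to $\mathcal Z(I_a(x))$, and*
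$$\lambda\mapsto\varepsilon,\qquad N\mapsto\frac{\varepsilon(2\nu+\varepsilon)}{4\kappa}. \tag{4.1}$$

We call any isomorphism with these properties *standard*.

*Proof.* We drop the index $a$. Letting $\varepsilon$ act as $\lambda$ places our modules in the deformed category $\mathcal O$ over $T$. Its Verma modules $\mathcal V_T(\nu)$ have parameter $\nu+\varepsilon$, and (4.1) holds on them.

We use two results of [F1]; see also [F2, Section 2].

- In a truncation, $\mathcal L(x)$ has a projective cover $P_x$. It is compatible with base change and has a Verma flag obeying reciprocity. So $\mathcal V_T(y)$ occurs once for each $y\in I(x)$ in the truncation.
- Let the whole Cartan subalgebra be deformed, with the level deformed by $\delta$. The centre of the block then consists of the families $(t_\nu)$ with $t_\nu\equiv t_{s_\ell\nu}$ modulo $\varepsilon+\ell\delta$.

In the braid case, $t_\nu=\eta(\nu)(\kappa\varepsilon-\nu\delta)$ is such a family, because $t_\nu-t_{s_\ell\nu}=2\kappa\eta(\nu)(\varepsilon+\ell\delta)$. Setting $\delta=0$ shows that $\varepsilon\eta$ acts centrally. By (4.1), so do $\varepsilon$ and $\varepsilon\nu$. After inverting $\varepsilon$, the Verma modules are irreducible and the flags split. Thus
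$$\mathcal Z(I(x))\subseteq\operatorname{End}P_x\subseteq\prod_{y\in I(x)}T .$$

We show that the first inclusion is an equality by comparing determinants. Let $d(y)$ be the difference between the depths of $x$ and $y$.

The Verma flag gives a basis of $\operatorname{End}P_x$ whose $y$-th element factors through $P_y$. This element vanishes outside $I(y)$, and its valuation at $y$ is the Jantzen depth of $\mathcal L(x)$ in $\mathcal V(y)$. Each real root factor of the Kac–Kazhdan determinant has at most a simple zero in $\varepsilon$. By the sum formula, the Jantzen depth is therefore the number of reflections $s$ with $y\prec sy\preceq x$. For all four types of class, this number is $d(y)$.

On the other hand, $\mathcal Z(I(x))$ contains a function which has valuation $d(y)$ at $y$ and vanishes at every other point at least as deep as $y$. For a chain or link, take the product of the $d(y)$ factors $\varepsilon(\nu-y')$. For a braid, there are at most $d(y)$ such points of each sign. A single combination of $\varepsilon$, $\varepsilon\nu$ and $\varepsilon\eta$ vanishes at one prescribed point of each sign and nowhere else, so $d(y)$ factors again suffice.

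Both families are triangular with the same diagonal valuations. Hence $\operatorname{End}P_x=\mathcal Z(I(x))$.

For $x\preceq\omega$, choose $g\colon P_\omega\to P_x$ lifting a generator of $\operatorname{Hom}(P_\omega,\mathcal V_T(x))$. Composition with $g$ is an isomorphism
$$\operatorname{Hom}(P_x,\mathcal V_T(y))\to\operatorname{Hom}(P_\omega,\mathcal V_T(y))$$
for $y\preceq x$, because $\mathcal V(x)$ embeds in $\mathcal V(y)$. For other $y$, its source is zero. So, for any $P$ with a Verma flag, the map $\operatorname{Hom}(P_x,P)\to\operatorname{Hom}(P_\omega,P)$ is injective with torsion-free cokernel. Comparing ranks, its image consists of all elements supported on $I(x)$.

Taking $P=P_x$ gives $\operatorname{Hom}(P_\omega,P_x)\cong\mathcal Z(I(x))$. Taking $P=P_{x'}$ then shows that $\operatorname{Hom}(P_\omega,-)$ is fully faithful on the $P_x$ with $x\preceq\omega$. If there is a deepest element, we take it for $\omega$. Otherwise we take the direct limit of these functors along a cofinal chain of $\omega$, joined by maps $g$. The resulting functor $\mathbb V$ is the required isomorphism. ∎

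## 5. A Single Wall

By spectral flow we may take $\ell=0$. Let $\mathfrak g$ be spanned by $e_0,h_0,f_0$, and let $\Omega=(h_0+1)^2+4f_0e_0$ be its Casimir element.

In this section we allow infinite length. We consider modules on which $L_0$ is locally finite, with spectrum in a fixed set $D+\mathbb N$, and whose generalised $L_0$-eigenspaces are finite length $\mathfrak g$-modules with $h_0$ locally finite.

### 5.1. A Central Operator

Although $\Omega$ does not commute with $\hat{\mathfrak g}$, a periodic function of its square root does. Put
$$c=\cos\bigl(\pi\sqrt\Omega\bigr)-\cos\bigl(\pi(h_0+1)\bigr).$$
This is an entire function of the commuting, locally finite operators $\Omega$ and $h_0$.

**Lemma 5.1.**

1. *Both terms of $c$ commute with $\hat{\mathfrak g}$.*
2. *If $e_0$ is locally nilpotent, then $c=0$.*
3. *Suppose that $c=0$ and that $f_0$ is injective. In each generalised $L_0$-eigenspace, $e_0$ is then locally nilpotent on all vectors of sufficiently negative charge.*

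*Proof.* The first claim is clear for the second term. On $\mathfrak g\otimes M$, let $\Omega'$ be the diagonal Casimir and let $\Omega$ act on $M$. These satisfy
$$\prod_{j=-1}^{1}\bigl(\Omega'-(\sqrt\Omega+2j)^2\bigr)=0 .$$
This is a polynomial identity. It holds for all $M$ because it holds for generic Verma modules. The polynomial has no repeated factor, and $\cos\pi\sqrt{\Omega'}-\cos\pi\sqrt\Omega$ vanishes on its zero set. So this difference is an entire multiple of the polynomial, and acts as zero. Each map $x\otimes m\mapsto x_nm$ is $\mathfrak g$-linear, which proves (1).

Next, we have
$$4^nf_0^ne_0^n=\prod_{j=0}^{n-1}\bigl(\Omega-(h_0+1+2j)^2\bigr).$$
The divisor of $c$ is the sum of the curves $\Omega=(h_0+1+2j)^2$, $j\in\mathbb Z$, each taken once. So the product divides $c$, which gives (2).

A generalised $L_0$-eigenspace has finitely many eigenvalues of $\Omega$. At a sufficiently negative charge, and for large $n$, the product includes every curve through the corresponding joint eigenvalues. It is then a unit multiple of $c$, which gives (3). ∎

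We may therefore fix the generalised eigenvalues of both terms of $c$, and suppose that those of $h_0+1$ lie in $\nu_0+2\mathbb Z$. If $c$ is invertible, then so are $e_0$ and $f_0$, and all composition factors are typical. We return to this case in Corollary 5.5.

Suppose instead that $c$ is locally nilpotent. The ground states of an irreducible module then have a highest or a lowest weight, so it is atypical. It has type $-$ if $f_0$ is injective, type $+$ if $e_0$ is injective, and type $0$ if $\mathfrak g$ acts locally finitely.

The equation $\cos\pi\sqrt\Omega=\cos\pi(\nu_0+\varepsilon)$ defines a locally nilpotent central operator $\varepsilon$ if $\nu_0\notin\mathbb Z$. It defines only $\varepsilon^2$ if $\nu_0\in\mathbb Z$. Accordingly, the ring
$$S=\mathbb C[[\lambda,\varepsilon]]\qquad\text{or}\qquad S=\mathbb C[[\lambda,\varepsilon^2]]$$
acts centrally. In both cases $c$ is a unit multiple of $c_0$, and we rescale it so that $c=c_0$.

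Projectives are constructed in the usual way. Complete $\mathbb C[h_0,\Omega]$ at a joint eigenvalue and induce to $\mathfrak g$. Tensor with the enveloping algebra of the positive modes, truncated at a finite degree, and induce to $\hat{\mathfrak g}$. The summand on which the semisimple part of $L_0$ has the prescribed values represents the exact functor of taking a joint generalised eigenspace of $L_0$, $h_0$ and $\Omega$.

The completion of $\mathbb C[h_0,\Omega]$ is finite and free over $S$. By the Poincaré–Birkhoff–Witt theorem, so is every joint generalised eigenspace of these projectives. They therefore define an algebra $A$ for which

> (5.1) each $1_pA1_q$ is a free $S$-module of finite rank.

The finite length modules are the finite-dimensional discrete $A$-modules.

### 5.2. Localisation

Let $1_\pm$ be the formal sum of the idempotents of type $\pm$. Put $B=1_-A1_-$ and $B_0=B/\lambda B$. The algebra of $\mathcal O_{-1/2}$ is $A/A1_+A$. For a projective $P$, we write $\bar P=P/A1_+P$.

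**Lemma 5.2.** *We have $B\cong B_0[[\lambda]]$, with $N$ and $\cos\pi\sqrt\Omega$ lying in $B_0$. If $P$ is a projective $A$-module, then $1_-P$ is a projective $B$-module.*

*Proof.* The Ore localisation $M\mapsto M[f_0^{-1}]$ is exact, and it kills exactly the modules with no factor of type $-$. So the $B$-modules are the modules on which $f_0$ is bijective. Localisation is left adjoint to the exact inclusion of these, so it preserves projectives.

On such a module we can twist the action by Mathieu's automorphisms
$$u\longmapsto f_0^{\,t}\,u\,f_0^{-t}=\sum_{j\ge0}\binom tj(\operatorname{ad}f_0)^j(u)\,f_0^{-j}.$$
These are polynomial in $t$, so $t$ may be any endomorphism of the module. They fix $L_0$ and $\Omega$, and send $h_0$ to $h_0+2t$.

Taking $t=-\lambda/2$ makes $h_0$ diagonalisable. This identifies $B$-modules with $B_0$-modules equipped with an arbitrary locally nilpotent endomorphism $\lambda$. ∎

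**Lemma 5.3.** *There is a fully faithful functor from projective $A$-modules to matrix factorisations $(M_-,M_+,\alpha,\beta)$ of $c$ by projective $B$-modules. It satisfies $M_-=1_-P$ and $\operatorname{coker}\alpha=1_-\bar P$. Moreover, $B/cB$ is the corner $1_-(A/A1_+A)1_-$.*

*Proof.* We first show that
$$1_-A1_+A1_-=cB. \tag{5.2}$$
By Lemma 5.1(2), $c$ kills every module with no factor of type $+$. This gives $\supseteq$.

Conversely, let $f_0$ be bijective on $M$ and let $cM=0$. Let $M'$ be the submodule on which $e_0$ is locally nilpotent. It has no factor of type $+$. By Lemma 5.1(3), $M/M'$ has no factor of type $-$. So the left side of (5.2) kills $1_-M=1_-M'$, which gives $\subseteq$. This also proves the last assertion of the lemma.

Exchanging the roles of $e_0$ and $f_0$ gives (5.2) with the signs reversed. By (5.1), we may divide the two multiplication pairings between $1_-A1_+$ and $1_+A1_-$ by $c$. They then become surjective, so they define a Morita equivalence between $B$ and $1_+A1_+$.

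Under this equivalence, a module over the corner of $A$ at $1_-+1_+$ is precisely a pair of $B$-modules with maps satisfying $\alpha\beta=\beta\alpha=c$. Restriction to this corner is our functor. Both terms are projective by Lemma 5.2 and its mirror image, and the formula for $\operatorname{coker}\alpha$ is immediate.

If the wall is not reflecting, there is no vertex of type $0$ and we are done. Suppose that it is reflecting. A module with only factors of type $0$ is locally finite over $\mathfrak g$, so $h_0$ and $\Omega$ are diagonalisable on it. Hence $\lambda$ and $\varepsilon^2$ lie in the ideal generated by $1_-+1_+$. With (5.1), this shows that the functor is faithful.

Let $\varphi$ be a morphism between the restrictions of $P_p$ and $P_q$. For $t\in\{\lambda,\varepsilon^2\}$, write $t1_p=\sum_i a_ib_i$, where $a_i\in1_pA(1_-+1_+)$ and $b_i\in(1_-+1_+)A1_p$. The element $m_t=\sum_i a_i\varphi(b_i)$ defines a map $P_p\to P_q$ which restricts to $t\varphi$.

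Faithfulness gives $\varepsilon^2m_\lambda=\lambda m_{\varepsilon^2}$. By (5.1), $m_\lambda$ is therefore divisible by $\lambda$, and $m_\lambda/\lambda$ restricts to $\varphi$. So the functor is full. ∎

### 5.3. Identifying the Projectives

**Proposition 5.4.** *Let a standard isomorphism be given for the block $\Lambda$ of one of the two alcoves next to $\ell$. It lifts to an isomorphism between $\mathfrak W_\ell$ and the category of indecomposable projectives of a block of $\mathcal W_\ell$. This induces a standard isomorphism for the block $\Lambda$ of the other alcove. Moreover, $N$ acts on $\mathfrak W_\ell$ as*
$$\frac{\varepsilon\bigl(2(\nu+\ell\kappa)+\varepsilon\bigr)}{4\kappa}-\frac{\ell\lambda}{2}. \tag{5.3}$$

*Proof.* By symmetry, we take $\ell=0$ and start from the alcove $-\frac12$. Formula (5.3) for other $\ell$ follows from the definition of $L_0^{(\ell)}$.

Suppose first that the wall is not reflecting. Then $c=\lambda-\varepsilon$, so $B_0\cong B/cB$ is the algebra of the alcove. The projectives of types $-$ and $+$ are the factorisations $(c,1)$ and $(1,c)$ on the indecomposable projective $B$-modules. These are exactly the objects of $\mathfrak W_0$.

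Suppose now that the wall is reflecting, and write $s=s_0$ and $I(x)=I_{-1/2}(x)$.

*Step 1: the algebra $B_0$.* Lemmas 5.2 and 5.3 identify the corner of the alcove algebra with
$$B/cB=B_0\oplus\varepsilon B_0,$$
where $\varepsilon$ is the image of $\lambda$. This corner therefore has an involution that fixes $B_0$ and negates $\varepsilon$.

At a vertex $\omega$ of type $-$, the involution acts on $\mathcal Z(I(\omega))$. It negates $\varepsilon$ and fixes $N=\varepsilon(2\nu+\varepsilon)/4\kappa$, so it permutes the points by $\nu\mapsto-\nu$. It is thus $s$, and $1_\omega B_01_\omega=\mathcal Z_0(I(\omega))$.

The functor $\mathbb V$ of Section 4 can be defined using vertices $\omega$ of type $-$. Its transition maps generate cyclic modules over a local ring, and these modules are spanned over $T$ by elements of $B_0$. So the transition maps can be chosen in $B_0$. Then $\mathbb V$ is defined on $B_0$-modules, and takes values in $\mathcal Z_0$-modules.

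It is fully faithful on projective $B_0$-modules. Indeed, this can be checked after the faithfully flat extension $\mathbb C[[\varepsilon^2]]\subset T$, where it is Proposition 4.1. For the same reason, the projective at a vertex $x$ of type $-$ goes to a cyclic module, namely $\mathcal Z_0(I(x))$.

Composing with Lemma 5.3 gives a fully faithful functor from projective $A$-modules to matrix factorisations over $\mathcal Z_0[[\lambda]]$. It sends those of types $-$ and $+$ to the first two rows of the table in Section 3.2.

*Step 2: vertices of type $0$.* Let $x$ have type $0$, and let $(M_-,M_+,\alpha,\beta)$ be the factorisation attached to $P_x$. Put $V=\operatorname{coker}\alpha=1_-\bar P_x$, so that $\mathbb V(V)=\mathcal Z(I(x))$.

Weierstrass division by $c=\lambda^2-\varepsilon^2$ gives a $B_0$-linear left inverse of multiplication by $c$. Since $\beta\alpha=c$, the map $\alpha$ also has a $B_0$-linear left inverse. Thus $V$ is a $B_0$-summand of $M_-/cM_-$, and so it is projective over $B_0$. Consequently,
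$$0\longrightarrow V[[\lambda]]\xrightarrow{\ \lambda-\varepsilon\ }V[[\lambda]]\longrightarrow V\longrightarrow0$$
is a second projective resolution of $V$ over $B$. It extends to the factorisation $K=(\lambda-\varepsilon,\lambda+\varepsilon)$.

In any such factorisation, $\alpha$ determines $\beta$. The factorisation attached to $P_x$ is indecomposable by Lemma 5.3, so it is the minimal resolution of $V$. Hence $K$ is its direct sum with a factorisation of the form $(1,c)$.

A non-zero summand $(1,c)$ would contribute a summand with $s$-stable support to $\mathbb V\operatorname{coker}(\lambda+\varepsilon)$. But this module is $\mathcal Z(sI(x))$, which is indecomposable and whose support is not $s$-stable. So $K$ is the factorisation attached to $P_x$. This is the third row of the table.

*Step 3: the other alcove.* In both the reflecting and the non-reflecting case, we have now identified a block of $\mathcal W_0$ with $\mathfrak W_0$. By construction, $\operatorname{coker}\alpha$ induces the given isomorphism from its quotient by the vertices of type $+$ onto $\mathfrak O_{-1/2}$. Formula (5.3) holds because $N\in B_0$.

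The category $\mathfrak W_0$ has an involution that exchanges $\alpha$ and $\beta$, and also negates $\lambda$ if the wall is reflecting. It follows that $\operatorname{coker}\beta$ identifies the quotient by the vertices of type $-$ with $\mathfrak O_{1/2}$. This identification satisfies (4.1).

Finally, by Proposition 4.1, the set $I_{1/2}(x)$ can be read off from the eigenvalues of $N$ on the endomorphism ring of the projective cover of $\mathcal L_{1/2}(x)$. So the labels are correct, and the identification is standard. ∎

**Corollary 5.5.** *Each typical block of $\mathcal W_\ell$ is the category of representations of the full subcategory of some $\mathfrak W_\ell$ on its objects of type $-$.*

*Proof.* Take $\ell=0$. On a typical block, $f_0$ is bijective. Twisting by a suitable complex power of $f_0$ moves the charges into a coset on which $c$ is locally nilpotent. This identifies the block with a block of $B$-modules. ∎

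## 6. Gluing Spectral Flows

### 6.1. The Gluing Theorem

No grading on $\hat{\mathfrak g}$ is bounded below on all of $\mathcal W$. The quadratic term in (2.3) repairs this, which is why we pass through the $N=2$ algebra.

**Lemma 6.1.** *The equivalences of Section 2.3 match the weight modules in $\mathcal W$ with the finite length $N=2$ modules that have $J_0$ diagonalisable and highest weight composition factors. Every weight module in $\mathcal W$ is a subquotient of a finite direct sum of weight modules, each lying in some $\mathcal W_\ell$.*

*Proof.* On an object of $\mathcal W_\ell$, $L_0$ is bounded below by a linear function of $n$. By (2.3), its image is bounded below. So irreducible objects go to highest weight modules.

Conversely, consider an $N=2$ Verma module generated in the sector $n=\ell$. By the triple product identity, its $n$-th sector has graded dimension
$$q^{h+(n-\ell)^2/2}\prod_{m\ge1}(1-q^m)^{-3}.$$
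By (2.3), $L_0^{(\ell)}$ is bounded below on its preimage. Moreover, each $L_0^{(\ell)}$-eigenspace has constant weight multiplicities, so it has finite length over $\mathfrak{sl}(2)$. The preimage is therefore a spectral flow of a module of the kind considered in Section 5, and its composition factors lie in $\mathcal W_\ell$. This proves the first claim.

Let $M$ be one of these finite length $N=2$ modules, and let $\varepsilon\in T$ act as the nilpotent part of $L_0$. Induce from truncations of the enveloping algebra of the positive modes. This presents $M$ as a quotient of a module $P$ with a finite filtration by deformed Verma modules, whose generators have conformal weights of the form $h+\varepsilon$.

For central charge other than $3$ and fixed charge, the Kac determinant is a non-zero polynomial in $h$ [BFK, KW]. So these Verma modules are irreducible over $\mathbb C((\varepsilon))$. The filtration then splits over this field, by the usual argument of lifting a highest weight vector in the module or in its dual.

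Thus $P$ embeds in a finite sum $P'$ of deformed Verma modules. For large $m$, $\varepsilon^mP'$ lies in the kernel of $P\to M$. So $M$ is a subquotient of $P'/\varepsilon^mP'$.

Each summand of $P'/\varepsilon^mP'$ corresponds to a finitely generated module belonging to a single wall. By (3.2), it has a submodule of finite colength which shares no composition factor with $M$. Factoring out these submodules leaves $M$ as a subquotient. ∎

**Proposition 6.2.** *Let $\mathbb A$, $\mathbb A_\ell$ and $\mathbb A_a$ be the pseudo-compact algebras of $\mathcal W$, $\mathcal W_\ell$ and $\mathcal O_a$. Then*
$$\mathbb A\cong\Bigl\{(\varphi_\ell)\in\prod_{\ell\in\mathbb Z}\mathbb A_\ell:\ \varphi_\ell\text{ and }\varphi_{\ell+1}\text{ agree in }\mathbb A_{\ell+1/2}\text{ for all }\ell\Bigr\}.$$

*Proof.* Let $J_\ell$ be the kernel of $\mathbb A\to\mathbb A_\ell$. It is generated by the $1_p$ with $p\notin\mathcal W_\ell$.

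If $p\in\mathcal W_{\ell+1}$ but $p\notin\mathcal W_\ell$, then (2.1) shows that $1_p\in J_m$ for all $m\le\ell$. Hence
$$(J_m\cap\dots\cap J_\ell)+J_{\ell+1}=J_\ell+J_{\ell+1}.$$
By induction, $\mathbb A$ maps onto the fibre product over any finite interval of walls. By linear compactness, it maps onto the whole fibre product.

Let $K=\bigcap_\ell J_\ell$. By Lemma 6.1, $K$ kills every weight module, so $K\subseteq\lambda\mathbb A$. By Proposition 5.4 and Corollary 5.5, no $\mathbb A_\ell$ has $\lambda$-torsion. So $\lambda b\in K$ implies $b\in K$. Therefore $K=\lambda K$. As $\lambda$ is topologically nilpotent, $K=0$. ∎

Choose a standard isomorphism in one alcove, and propagate it in both directions by Proposition 5.4. Proposition 6.2 then identifies the projectives of the block $\Lambda$ of $\mathcal W$ with $\mathfrak B_\Lambda$. It also shows that the typical blocks of each $\mathcal W_\ell$ are blocks of $\mathcal W$.

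### 6.2. Staggered Modules

Between reflecting walls, the answer takes a very simple form.

**Corollary 6.3.** *Consider a run of consecutive alcoves separated by non-reflecting walls, and let $\mathfrak O$ be their common alcove category. The modules in the block $\Lambda$ with composition factors in these alcoves correspond to the following data:*

- *representations $M_a$ of $\mathfrak O$, almost all zero;*
- *maps $\alpha\colon M_{a+1}\to M_a$ and $\beta\colon M_a\to M_{a+1}$, with $\alpha^2=\beta^2=0$ and $\alpha\beta$ nilpotent.*

*On $M_a$ we have*
$$\lambda=\varepsilon+\alpha\beta+\beta\alpha,\qquad N=\frac{\varepsilon(2\nu+\varepsilon)}{4\kappa}-\frac{2a+1}{4}\,\alpha\beta-\frac{2a-1}{4}\,\beta\alpha .$$

*Proof.* Take a family $(\varphi_\ell)$ that vanishes on the walls inside the run. Moving outwards one wall at a time, we can cancel its components by elements that factor through vertices outside the run. So these modules are governed by the fibre product over the inner walls.

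Each inner wall consists of two copies of $\mathfrak O[[c_\ell]]$, joined by maps with $\alpha\beta=\beta\alpha=c_\ell$. At an alcove between the walls $\ell$ and $\ell+1$, the fibre product is $\mathfrak O[[c_\ell,c_{\ell+1}]]/(c_\ell c_{\ell+1})$. There are no morphisms between alcoves at distance two or more. The formulae follow from $c_\ell=\lambda-\varepsilon$ and (5.3). ∎

**Example 3.** Suppose that both walls of the alcove $a$ are non-reflecting. Let $M$ and $M'$ be representations of $\mathfrak O$ with $\varepsilon=0$, such as highest weight modules of finite length. Define a *left* module by placing $M'$ in the alcoves $a-1$ and $a$. Define a *right* module by placing $M$ in the alcoves $a$ and $a+1$. In both, take $\beta=1$ and $\alpha=0$. These are relaxed modules belonging to neighbouring spectral flows.

An extension of the right module by the left one consists of an extension $E$ of $M$ by $M'$ over $\mathfrak O$, together with two maps $\varphi,\psi\colon M\to M'$ which give the two components of $\alpha$. It is a weight module exactly when $\varepsilon_E+\varphi+\psi=0$. Among weight modules, therefore,
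$$\operatorname{Ext}^1(\text{right},\text{left})\cong\operatorname{Ext}^1_{\mathfrak O}(M,M')\oplus\operatorname{Hom}_{\mathfrak O}(M,M').$$

In Example 2, take $a=-\frac32$ and $M=M'=\mathcal L_a(1)$. The first summand vanishes, because the endomorphism ring of this vertex is $T$ and $\varepsilon$ factors through another vertex. There is thus a unique staggered module, and $N=-\varphi/2\ne0$ on it. This recovers one of the modules of [Ga, AM].

For a point class, both summands are one-dimensional. We obtain a projective line $[\varphi:\psi]$ of modules, on which
$$N=-\frac{\bigl(\nu+(a+\tfrac12)\kappa\bigr)\varphi+\bigl(\nu+(a-\tfrac12)\kappa\bigr)\psi}{2\kappa}.$$
All but one of them are logarithmic. The ratio $\varphi/\psi$ is a continuous invariant, like the beta-invariant of [KR]. It is present even though no Verma module in the block has a proper singular vector.

**Example 4.** For a point class, setting $\lambda=0$ eliminates $\varepsilon$. The weight modules of the block are then the graded nilpotent modules of $\mathbb C\langle\alpha,\beta\rangle/(\alpha^2,\beta^2)$. Their indecomposables are the string and band modules [BR], and $L_0$ has Jordan blocks of unbounded rank on them. This covers the discrete series of generic spin, at every level.

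No such list should be expected in general. For an infinite class, the quiver of a single non-reflecting wall already contains a doubled $2\times3$ grid, so the block is wild.

## 7. Summary of Results

**Theorem 7.1.** *Let $\kappa=k+2\neq0$. Let $\mathcal W$ be the category of smooth, finite length modules of affine $\mathfrak{sl}(2)$ at level $k$ whose composition factors are spectral flows of irreducible relaxed highest weight modules.*

1. *$\mathcal W$ is the direct sum of atypical blocks, one for each linkage class $\Lambda$, and typical blocks, each lying in a single spectral flow of the positive energy category.*

2. *The atypical block of $\Lambda$ is equivalent to the category of representations of $\mathfrak B_\Lambda$ (Section 3.2). The nilpotent part of $h_0$ acts as $\lambda$. The nilpotent part of $L_0$ has component*
$$\frac{\varepsilon\bigl(2(\nu+\ell\kappa)+\varepsilon\bigr)}{4\kappa}-\frac{\ell\lambda}{2}$$
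*at the wall $\ell$. The typical blocks are described by Corollary 5.5.*

3. *Every module in $\mathcal W$ is a subquotient of a finite direct sum of spectral flows of positive energy modules.*

4. *Let $\kappa=\pm u/v$ in lowest terms. Up to equivalence, the block of an infinite class depends only on $v$, on the sign of $\kappa$, and on whether the class is a chain or a braid.*

5. *Consider the finite length modules of the $N=2$ superconformal algebra of central charge $3k/\kappa$, with highest weight composition factors and $J_0$ diagonalisable. Every block of these is equivalent to the subcategory $\lambda=0$ of a block above, and all such subcategories occur.*

*Proof.* Parts (1)–(3) follow from Propositions 5.4 and 6.2 and Corollary 5.5. Part (5) is Lemma 6.1.

For (4), note that $s_\ell$ acts on $-\nu/\kappa$ as the reflection in the point $\ell$. For a braid, there is one of these points in each interval between consecutive reflecting walls. Number the intervals by $z\in\mathbb Z$. Then $\mathcal Z$ is generated by $\varepsilon$, $\varepsilon z$ and $\varepsilon(-1)^z$.

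For a chain, the points are the alternate reflecting walls. Numbering them by $z$, the ring $\mathcal Z$ is generated by $\varepsilon$ and $\varepsilon z$. In both cases, the orders and the reflections are determined by $v$ and the sign of $\kappa$, up to translating the walls. ∎

The theorem describes abelian categories, and does not address fusion. It excludes the critical level, the $N=2$ algebra at central charge $3$, and Jordan blocks for the $N=2$ charge $J_0$. Affine algebras of higher rank are also not treated, since the walls then meet along faces of higher codimension.
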